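\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remarks}[Theorem]{Remarks}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\bbr}{{\bf R}}
\newcommand{\bbz}{{\bf Z}}
\newcommand{\bbc}{{\bf C}}
\newcommand{\cals}{{\mathcal S}}
\newcommand{\call}{{\mathcal L}}
\newcommand{\pol}{\operatorname{Pol}}
\newcommand{\apol}{\operatorname{APol}}
\newcommand{\im}{\operatorname{im}}

\title{The cohomology ring of polygon spaces\\ from two deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Hausmann--Knutson presentation of the integer
cohomology rings of polygon spaces and abelian polygon spaces. It rests on two
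explicit deformations of a path in $\bbr^3$: one turns every step upward, and the
other tilts the path as a rigid body. The Leray--Hirsch and Thom isomorphisms do
the rest, with no Morse theory, toric geometry or Gr\"obner bases. The same
argument gives the $\bbz_2$ cohomology rings of planar polygon spaces, and it
remains valid in equivariant cohomology when the edge lengths are not generic.
\end{abstract}

\section*{Introduction}

The space $\pol(\alpha)$ of polygons in $\bbr^3$ with edge lengths
$\alpha_1,\dots,\alpha_m$ has several descriptions, and each has led to a
computation of its cohomology ring.

1. It is a submanifold of a toric manifold. This is how Hausmann and Knutson
\cite[Theorem 6.4]{HK} found the ring over the integers. They combine Danilov's
theorem with Morse theory to write it as a quotient by an annihilator, which they
then determine with Gr\"obner bases.

2. It is a symplectic or invariant-theoretic quotient \cite{Kl}, so the methods
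descending from Kirwan \cite{Ki} apply. Goldin \cite{Go}, Mandini \cite{Ma}, and
Franzen and Reineke \cite{FR} obtain presentations in this way over fields of
characteristic zero. For reductions by a circle there is the theorem of Tolman and
Weitsman \cite{TW}, which has an integral version and which Mohammadalikhani
\cite{Mo} applied to products of spheres. This covers the abelian polygon space
$\apol(\alpha)$.

3. It is the quotient by a circle of the space of paths joining two fixed points.
The mod 2 equivariant cohomology of such spaces of paths is computed by Hausmann
\cite[\S 10.3]{Ha2} and Puppe \cite{Pu}, in both cases with the help of Morse theory.

We use the third description to reprove the theorem of Hausmann and Knutson, over
the integers and for both $\pol(\alpha)$ and $\apol(\alpha)$. The argument has
three steps.

1. Turn the steps of a path upward. This collapses the space of paths ending above
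a horizontal plane onto a complex with only even-dimensional cells, and gives the
first two families of relators.

2. Do the same below the plane. This gives the third family for $\apol(\alpha)$.

3. Tilt the paths which end on the vertical axis. They sweep out the paths ending
above the plane, with a disc of tilts for each. The Thom isomorphism then divides
the third family by the Euler class $R$, which gives the relators for
$\pol(\alpha)$.

The closest earlier argument is that of Puppe, who also obtains his relators by
dividing by an Euler class. He cuts a product of spheres by one hyperplane after
another, computes the Hessian of a Morse function on each section, and runs an
induction over several groups using Smith theory and Gysin maps. Step 2 is
essentially the Mayer--Vietoris argument of \cite[\S 3]{TW} and \cite[\S 2]{Pu}.
Our contribution is the use of the two deformations, which make it unnecessary to
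study critical points, to know Betti numbers in advance, or to use induction or
Poincar\'e duality. Both have antecedents. The first is a variant of a familiar
retraction in toric topology \cite[Chapter 4]{BP}, and the second is a two-parameter
version of the isotopy in \cite[Proposition 1.1]{HK}.

Section \ref{defs} fixes notation and states the three textbook facts we need. The
proof occupies Sections \ref{halves} and \ref{rings}. The remaining sections draw
consequences for Betti numbers and planar polygons, and give examples.

\tableofcontents

\section{The polygon spaces}\label{defs}

Fix positive numbers $\alpha=(\alpha_1,\dots,\alpha_m)$, with $m\ge3$, and put
$I=\{1,\dots,m-1\}$. The {\em path space} is
$$X:=\prod_{i\in I}S^2_{\alpha_i},$$
where $S^2_a\subset\bbr^3$ is the sphere of radius $a$ about the origin. A path
$\rho=(\rho_i)$ has {\em steps} $\rho_i$ and {\em endpoint}
$\mu(\rho):=\sum_{i\in I}\rho_i$. Its {\em height} $h(\rho)$ is the third
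coordinate of $\mu(\rho)$. Let $e=(0,0,1)$. A step {\em points up} if it equals
$\alpha_ie$ and {\em points down} if it equals $-\alpha_ie$.

The group $T=SO_2$ of rotations about $e$ acts on $X$ and preserves the subspaces
\begin{gather*}
X^+:=\{h\ge\alpha_m\},\qquad X^-:=\{h\le\alpha_m\},\qquad B:=\{h=\alpha_m\},\\
W:=\{\mu=re\hbox{ for some }r\ge\alpha_m\},\qquad Z:=\{\mu=\alpha_me\}.
\end{gather*}
The {\em abelian polygon space} and the {\em polygon space} are
$$\apol(\alpha):=B/T,\qquad \pol(\alpha):=Z/T.$$
The latter is the space of closed polygons with edge lengths $\alpha$ modulo $SO_3$,
since a rotation, unique up to $T$, brings the last edge to $-\alpha_me$.

A subset $J\subset\{1,\dots,m\}$ is {\em short} if
$\sum_{j\in J}\alpha_j\le\sum_{j\notin J}\alpha_j$, and {\em long} otherwise. As in
\cite{HK}, let
$$\cals_m:=\{J\subset I\mid J\cup\{m\}\hbox{ is short}\},\qquad
  \call_m:=\{J\subset I\mid J\cup\{m\}\hbox{ is long}\}.$$
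For $J\subset I$, let $p_J$ be the path whose steps in $J$ point down and whose other
steps point up. Its height is $\sum_{i\in I-J}\alpha_i-\sum_{i\in J}\alpha_i$, so
\begin{equation}\label{fixed}
p_J\in X^+\iff J\in\cals_m,\qquad\quad p_{I-J}\in X^-\iff J\hbox{ is short}.
\end{equation}
The $p_J$ are the fixed points of $T$, and the action is free elsewhere. We call
$\alpha$ {\em generic} if no sum $\sum_{i=1}^m\pm\alpha_i$ vanishes, that is, if no
$p_J$ lies in $B$.

We write $H_T^*(M)=H^*(ET\times_TM;\bbz)$ for equivariant cohomology. For generic
$\alpha$ the action on $B$ is free, and hence
\begin{equation}\label{free}
H_T^*(B)=H^*(\apol(\alpha)),\qquad H_T^*(Z)=H^*(\pol(\alpha)).
\end{equation}
This is the only use of genericity in Sections \ref{halves} and \ref{rings}.

Let $D$ be the closed unit disc in the horizontal plane, rotated by $T$. Then
$H_T^*({\rm point})=\bbz[R]$, where $R$, of degree 2, is the equivariant Euler class
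of that plane. We use the following facts; for the first two see
\cite[Chapter 5, \S 7]{Sp}.

\smallskip
{\em Leray--Hirsch.} Let $M$ be a finite complex with a $T$-action and with $H^*(M)$
free abelian. Homogeneous classes in $H_T^*(M)$ which restrict to a basis of $H^*(M)$
form a $\bbz[R]$-basis of $H_T^*(M)$.

\smallskip
{\em Thom.} There is a class $\tau\in H_T^2(D,\partial D)$, restricting to $R$ at the
centre, such that $x\mapsto x\tau$ is an isomorphism
$$H_T^*(M,N)\longrightarrow H_T^{*+2}(M\times D,\ N\times D\cup M\times\partial D)$$
for every compact polyhedral pair $(M,N)$ with a $T$-action.

\smallskip
{\em Excision.} A $T$-map $(M,N)\to(M',N')$ of compact polyhedral pairs which takes
$M-N$ bijectively onto $M'-N'$ induces an isomorphism on $H_T^*$. (It gives a
homeomorphism $M/N\to M'/N'$, hence an isomorphism on $H^*$, and hence on $H_T^*$ by
comparison of the fibrations over $BT$.)

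\smallskip
All the pairs to which we apply these are compact and semialgebraic, and so are
polyhedral \cite[Theorem 9.2.1]{BCR}.

\section{The cohomology of the path space and its halves}\label{halves}

Orient $S^2$ as the boundary of the ball. Let $U,V\in H_T^2(S^2)$ be the images of the
equivariant Thom classes of the north and the south pole. Each vanishes on the
complement of its pole, so $UV=0$. The group $T$ turns the oriented tangent planes at
the poles in opposite senses, so $U$ restricts to $R$ at the north pole and $V$ to
$-R$ at the south pole. Both give the orientation class in $H^2(S^2)$. By
Leray--Hirsch, $U-V$ is therefore a multiple of $R$, and evaluation at the north pole
shows that $U=V+R$.

Pulling back from the $i$th factor gives classes $V_i$ and $U_i=V_i+R$ in $H_T^2(X)$.
For $J\subset I$ put
$$V_J:=\prod_{i\in J}V_i,\qquad U_J:=\prod_{i\in J}U_i.$$
The class $V_J$ vanishes on the complement of the set of paths whose steps in $J$ all
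point down. The same holds for $U_J$ with ``up'' in place of ``down''.

Decompose each sphere into its north pole and one 2-cell. Then $X$ has one cell
$$E_J:=\{\rho\mid \rho_i\hbox{ points up if and only if }i\notin J\}$$
of dimension $2|J|$ for each $J\subset I$. The cellular differential is zero, and the
$V_J$ restrict to the basis of $H^*(X)$ dual to the cells. So do the $U_J$.

\begin{Lemma}\label{path}
Each of the families $\{V_J\}$ and $\{U_J\}$ is a $\bbz[R]$-basis of $H_T^*(X)$, and
$$H_T^*(X)=\bbz[R,V_1,\dots,V_{m-1}]\big/(V_i^2+RV_i\,;\ i\in I).$$
A class which vanishes at every $p_J$ is zero.
\end{Lemma}

\begin{proof}
The first claim is Leray--Hirsch. The relations $U_iV_i=0$ hold and reduce any
polynomial to a $\bbz[R]$-combination of the $V_J$, so there are no others. If
$x=\sum a_JV_J$ is nonzero and $J$ is minimal with $a_J\ne0$, then $x$ restricts to
$a_J(-R)^{|J|}\neq0$ at $p_J$.
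\end{proof}

Since $\cals_m$ is closed under taking subsets,
$$Y:=\bigcup_{J\in\cals_m}E_J$$
is a subcomplex of $X$. It lies in $X^+$ by (\ref{fixed}), because $h\ge h(p_J)$ on
$E_J$. We now come to the first deformation.

\begin{Lemma}\label{turn}
The inclusion $Y\subset X^+$ is a $T$-homotopy equivalence.
\end{Lemma}

\begin{proof}
For $s\ge1$, let $f_s:X\to X$ move each step north along its meridian, so that its
angle $\theta\in[0,\pi]$ with $-e$ becomes $\min(s\theta,\pi)$. This is a homotopy of
$T$-maps with $f_1={\rm id}$. It never lowers a step, so it preserves both $X^+$ and
$Y$. It is therefore enough to show that $f_s(X^+)\subset Y$ for some $s$.

Suppose that $\rho\in X^+$ and $f_s(\rho)\in E_J$. The steps of $\rho$ in $J$ make an
angle less than $\pi/s$ with $-e$, so
$$\alpha_m\ \le\ h(\rho)\ \le\ h(p_J)+\big(1-\cos(\pi/s)\big)\sum_{i\in I}\alpha_i .$$
There are finitely many $J$. Thus for $s$ large, independently of $\rho$, this forces
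$h(p_J)\ge\alpha_m$, which means $J\in\cals_m$.
\end{proof}

\begin{Proposition}\label{kernels}
The restrictions $H_T^*(X)\to H_T^*(X^+)$ and $H_T^*(X)\to H_T^*(X^-)$ are onto. Their
kernels have the $\bbz[R]$-bases
$$\{V_L\mid L\in\call_m\}\qquad\hbox{and}\qquad\{U_L\mid L\subset I,\ L\hbox{ long}\}$$
respectively.
\end{Proposition}

\begin{proof}
The $V_J$ with $J\in\cals_m$ restrict to the basis of $H^*(Y)$ dual to its cells. By
Leray--Hirsch and Lemma \ref{turn}, they restrict to a $\bbz[R]$-basis of
$H_T^*(X^+)$. If $L\in\call_m$, a path whose steps in $L$ all point down has height at
most $h(p_L)<\alpha_m$, so $V_L$ vanishes on $X^+$. This proves the claims for $X^+$.

For $X^-$, exchange up and down in this argument and in Lemma \ref{turn}. The classes
$V_J$ are replaced by the $U_J$, and by (\ref{fixed}) the family $\cals_m$ is replaced
by that of the short subsets of $I$.
\end{proof}

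In particular the ring $A:=H_T^*(X^+)$ is a free $\bbz[R]$-module with basis
$\{V_J\mid J\in\cals_m\}$, and
\begin{equation}\label{A}
A=\bbz[R,V_1,\dots,V_{m-1}]\big/(V_i^2+RV_i,\ V_L\,;\ i\in I,\ L\in\call_m).
\end{equation}

\section{The cohomology rings of $\apol(\alpha)$ and $\pol(\alpha)$}\label{rings}

We shall read off both rings from exact sequences of pairs, starting with $(X^+,B)$.

\begin{Proposition}\label{jB}
The natural map $j_B:H_T^*(X^+,B)\to A$ is injective. Its image has as a
$\bbz[R]$-basis the classes $U_L$, for $L\subset I$ long.
\end{Proposition}

\begin{proof}
By excision, $H_T^*(X^+,B)=H_T^*(X,X^-)$. By Proposition \ref{kernels}, this is the
kernel of the surjection $H_T^*(X)\to H_T^*(X^-)$, and has the stated basis. Under
this identification $j_B$ is restriction to $X^+$. A class which vanishes on both
$X^-$ and $X^+$ vanishes at every $p_J$, and is zero by Lemma \ref{path}.
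\end{proof}

The second deformation compares $(X^+,B)$ with $(W,Z)$. Let $w\in W$ have endpoint
$re$. It can be tilted through the angle $\beta(r):=\arccos(\alpha_m/r)$ before it
leaves $X^+$. For $v\in D$, define $\Phi(w,v)$ by rotating $w$ about the oriented axis
$v$ through the angle $|v|\,\beta(r)$, with $\Phi(w,0)=w$. This is a continuous $T$-map
$$\Phi:W\times D\longrightarrow X^+.$$

\begin{Lemma}\label{tilt}
The map $\Phi$ takes $Z\times D\cup W\times\partial D$ into $B$, and takes its
complement bijectively onto $X^+-B$. Moreover, $W$ is a $T$-deformation retract
of $X^+$.
\end{Lemma}

\begin{proof}
The height of $\Phi(w,v)$ is $r\cos(|v|\,\beta(r))$. It equals $\alpha_m$ exactly when
$r=\alpha_m$ or $|v|=1$, so $\Phi^{-1}(B)=Z\times D\cup W\times\partial D$.

Fix $r>\alpha_m$. As $v$ runs over $D$, our rotations take $re$ exactly once to each
point of the spherical cap $\{x\mid |x|=r,\ x_3\ge\alpha_m\}$. Hence a path
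$\rho\in X^+$ with $|\mu(\rho)|>\alpha_m$ has exactly one preimage: its endpoint
determines $r$ and $v$, and undoing the rotation gives $w$. The other paths in $X^+$
are those of $Z$, and the preimage of $z\in Z$ is $\{z\}\times D$. This proves the
first claim.

By compactness, it also identifies $X^+$ with the quotient of $W\times D$ in which
each disc $\{z\}\times D$, $z\in Z$, is collapsed to a point. The homotopy
$(w,v)\mapsto(w,tv)$, $0\le t\le1$, descends to this quotient and deforms it onto $W$.
\end{proof}

From now on we identify $H_T^*(W)$ with $A$ by restriction. Let
$j_Z:H_T^*(W,Z)\to A$ be the natural map.

\begin{Proposition}\label{jZ}
The map $j_Z$ is injective, and $R\cdot\im j_Z=\im j_B$.
\end{Proposition}

\begin{proof}
By Lemma \ref{tilt}, excision and the Thom isomorphism, the equation
$\Phi^*y=x\tau$ defines an isomorphism $x\mapsto y$ from $H_T^*(W,Z)$ to
$H_T^{*+2}(X^+,B)$. On $W\times\{0\}$, the map $\Phi$ is the inclusion and $\tau$
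becomes $R$. Restricting the equation there gives
$$j_B(y)=R\,j_Z(x).$$
Both claims follow, since $j_B$ is injective.
\end{proof}

\begin{Theorem}[Hausmann--Knutson]\label{main}
Let $\alpha$ be generic, and let $R,V_1,\dots,V_{m-1}$ have degree $2$.

{\rm 1)} The ring $H^*(\pol(\alpha);\bbz)$ is the quotient of
$\bbz[R,V_1,\dots,V_{m-1}]$ by the ideal with generators
$$\begin{array}{lll}
{\rm (R1)} & V_i^2+RV_i & i\in I,\\[2mm]
{\rm (R2)} & \displaystyle\prod_{i\in L}V_i & L\in\call_m,\\[4mm]
{\rm (R3)} & \displaystyle Q_L:=\sum_{S\subset L,\ S\in\cals_m}
\Big(\prod_{i\in S}V_i\Big)R^{|L-S|-1}\qquad & L\subset I,\ L\hbox{ long}.
\end{array}$$

{\rm 2)} The ring $H^*(\apol(\alpha);\bbz)$ has the same presentation with $RQ_L$ in
place of $Q_L$.
\end{Theorem}

\begin{proof}
By (\ref{A}), the quotient by (R1) and (R2) is $A$. The maps $j_B$ and $j_Z$ are
injective, so the exact sequences of $(X^+,B)$ and $(W,Z)$ give ring isomorphisms
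$$H_T^*(B)=A/\im j_B,\qquad H_T^*(Z)=A/\im j_Z .$$
A long set $L\subset I$ is not in $\cals_m$, so the exponents in $Q_L$ are
nonnegative. In $A$ we have
$$U_L=\prod_{i\in L}(V_i+R)=\sum_{S\subset L}V_S\,R^{|L-S|}=R\,Q_L,$$
because $V_S=0$ for $S\notin\cals_m$. By Proposition \ref{jB}, the $RQ_L$ are a
$\bbz[R]$-basis of the ideal $\im j_B$. As $A$ is free over $\bbz[R]$, we may cancel
$R$ in Proposition \ref{jZ}, and so the $Q_L$ are a $\bbz[R]$-basis of the ideal
$\im j_Z$. Now apply (\ref{free}).
\end{proof}

\begin{Remarks}\label{rems}
a) The generators have the same meaning as in \cite{HK}: $V_i$ is dual to the locus
where the $i$th step points down, and $R$ is the Euler class of the circle bundle
$B\to\apol(\alpha)$ or of its restriction to $\pol(\alpha)$.

b) For every $\alpha$, generic or not, we have shown that the two presentations
describe $H_T^*(Z)$ and $H_T^*(B)$.

c) The proof is unchanged if the coefficients $\bbz$ are replaced by a field.

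d) The space $W$ comes from \cite{Ha1}. It is compared with $Y$ in \cite[\S 3]{FHS},
by Morse theory and a map built one simplex at a time. Lemmas \ref{turn} and
\ref{tilt} give equivalences $Y\simeq X^+\simeq W$ directly.
\end{Remarks}

\section{Poincar\'e polynomials of polygon spaces}\label{poincare}

Since the proof gives bases of both ideals, the Betti numbers come out as a
consequence. The formulae are those of \cite[Corollary 4.3]{HK}; the absence of
torsion goes back to \cite{Kl}.

\begin{Corollary}
For generic $\alpha$, the cohomology groups of $\pol(\alpha)$ and $\apol(\alpha)$ are
free abelian, and their Poincar\'e polynomials are
$$\sum_{J\in\cals_m}\frac{t^{2|J|}-t^{2(m-|J|-2)}}{1-t^2}
\qquad\hbox{and}\qquad
\sum_{J\in\cals_m}\frac{t^{2|J|}-t^{2(m-|J|-1)}}{1-t^2}.$$
\end{Corollary}

\begin{proof}
By Remark \ref{rems} c), there is no odd-degree cohomology with coefficients in any
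field, so there is no torsion. By genericity, the long subsets of $I$ are the sets
$L=I-J$ with $J\in\cals_m$, and then $Q_L$ has degree $2(m-|J|-2)$. Subtract the
Poincar\'e series of $\im j_Z$, or of $\im j_B$, from that of $A$.
\end{proof}

\section{Planar polygon spaces}\label{planar}

Let $X_\bbr\subset X$ be the set of paths lying in the $xz$-plane. The half-turn about
$e$ acts on this plane as a reflection, and generates a subgroup $T_\bbr\subset T$ of
order 2. Put
$$\apol_\bbr(\alpha):=(B\cap X_\bbr)/T_\bbr,\qquad
  \pol_\bbr(\alpha):=(Z\cap X_\bbr)/T_\bbr .$$
The second is the space of planar polygons modulo $O_2$. The following result of
\cite[\S 9]{HK} needs no further idea.

\begin{Theorem}
For generic $\alpha$, the rings $H^*(\pol_\bbr(\alpha);\bbz_2)$ and
$H^*(\apol_\bbr(\alpha);\bbz_2)$ have the presentations of Theorem \ref{main}, with
coefficients in $\bbz_2$ and generators of degree $1$. Thus they are the mod $2$
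cohomology rings of $\pol(\alpha)$ and $\apol(\alpha)$ with all degrees halved.
\end{Theorem}

\begin{proof}
Intersect every space of paths with $X_\bbr$, replace $T$ by $T_\bbr$, and replace $D$
by its intersection with the $y$-axis, on which $T_\bbr$ acts by $\pm1$. With
coefficients in $\bbz_2$, the equivariant cohomology of a point is $\bbz_2[R]$, where
$R$ now has degree 1. The three facts of Section \ref{defs} hold, with $\tau$ of
degree 1. The cellular differential of the product of circles $X_\bbr$ is again zero.
The maps $f_s$ and $\Phi$ restrict to planar paths, and the cap in Lemma \ref{tilt}
becomes an arc. Sections \ref{halves} and \ref{rings} make no other use of dimensions
or of parity, so they apply word for word. The last assertion follows from Remark
\ref{rems} c).
\end{proof}

\section{Examples}\label{examples}

\begin{Example}
Let $\alpha=(1,\dots,1,m-2)$. Then $\cals_m=\{\emptyset\}$, so $Y$ is a point and
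$A=\bbz[R]$. The only long subset of $I$ is $I$ itself, with $U_I=R^{m-1}$ and
$Q_I=R^{m-2}$. Dividing by $R$ takes us from the cohomology of $\bbc P^{m-2}$, for
$\apol(\alpha)$, to that of $\bbc P^{m-3}$, for $\pol(\alpha)$.
\end{Example}

\begin{Example}
Let $\alpha=(1,1,1,1)$, which is not generic. Here $Y$ is a wedge of three 2-spheres,
and again $I$ is the only long subset of $I$. By Remark \ref{rems} b), the ring
$H_T^*(Z)$ is generated by $R,V_1,V_2,V_3$, with relators
$$V_i^2+RV_i,\qquad V_iV_j\ \ (i\ne j),\qquad R(R+V_1+V_2+V_3).$$
Its Poincar\'e series is
$$\frac{1+3t^2-t^4}{1-t^2}=1+4t^2+3t^4+3t^6+\cdots.$$
The eventual rank 3 counts the fixed points of $T$ in $Z$, the three rhombi which lie
on a line.
\end{Example}

\end{document}
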